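# Sharp Keller-type bounds for Dirac operators with arbitrary matrix potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mizutani and Schiavone proved Keller-type eigenvalue bounds for Dirac operators perturbed by $v(x)V$, where the constant matrix $V$ satisfies rigidity conditions. In dimension $n\ge3$ we remove these conditions and prove matching converse bounds. For potentials with values in any linear space of matrices, we determine the least norm needed to create a given non-embedded eigenvalue, up to a constant depending only on the dimension and the exponent. The answer is an explicit expression in traces of matrix products. It covers every exponent in $[n/2,n]$ when $n\le6$ or the rank is at most $2n-3$. In every dimension $n\ge 3$ we obtain a necessary and sufficient condition for the Mizutani–Schiavone inequality.

## 1. Introduction and results

Let $n\ge3$, $N=2^{\lceil n/2\rceil}$ and $m\ge0$. Let $\alpha_1,\dots,\alpha_n,\beta$ be anticommuting Hermitian $N\times N$ matrices with square $I$, and let $D_m=-i\alpha\cdot\nabla+m\beta$. We write $|M|$ for the operator norm of a matrix. Throughout,
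$$\tfrac n2\le q\le n,\qquad s=2-\tfrac nq\in[0,1],\qquad \kappa=|z^2-m^2|^{1/2},\qquad 0^0=1 .$$
We use the spaces of [MS]:
$$X_q=L^q\ \ \left(q\le\tfrac{n+1}2\right),\qquad X_q=L^q_{\rm rad}L^\infty_{\rm ang}\ \ \left(\tfrac{n+1}2<q<n\right),\qquad X_n=L^{n,1}_{\rm rad}L^\infty_{\rm ang}.$$
The last two norms are the $L^q$ and $L^{n,1}$ norms of the least radial majorant.

### 1.1 Known results

For $w\ge0$ and $\zeta\notin[0,\infty)$,
$$\|w^{1/2}(-\Delta-\zeta)^{-1}w^{1/2}\|_{L^2\to L^2}\le C|\zeta|^{-s/2}\|w\|_{X_q}.\tag{1}$$
For $q\le\frac{n+1}2$ this follows from Kenig–Ruiz–Sogge [KRS], as in Frank [F]. For larger $q$ it follows from Frank–Simon [FS, Theorems 4.3 and 4.4], who build on [BRV]. It yields the Keller-type bounds for Schrödinger operators. Bögli and Cuenin [BC] showed that in those bounds $X_q$ cannot be replaced by $L^q$ when $q>\frac{n+1}2$.

Mizutani and Schiavone [MS, Theorem 2] proved that every eigenvalue $z$ of $D_m+vV$ satisfies
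$$\kappa^s\le C\|vV\|_{X_q}\tag{2}$$
under a rigidity assumption which forces $V\alpha_jV=0$ for all $j$, and $V^2=0$. Without the second condition, their compact enclosures require $q=n$ and a small norm. For a general potential $W$ their estimate is $\kappa\le C(|z|+m)\|W\|_{X_n}$ [MS, Theorems 5, 7, 9].

Other enclosures for non-self-adjoint Dirac operators are one-dimensional [CLT], unbounded [C, FK], or restricted to small potentials [DFS, DFKS]. The sharp results in [DGPV, GV] concern self-adjoint operators with $V=I$ or $V=\beta$. To my knowledge, the rigidity assumption in (2) has not been weakened and no converse is known.

### 1.2 The main theorem

Fix a linear subspace $\mathcal M\subset\mathbb C^{N\times N}$. The setting of [MS] is $\mathcal M=\mathbb CV$. Put $r=\dim\sum_{M\in\mathcal M}\operatorname{Ran}M$. A *potential* is a bounded function $W\in X_q$ with values in $\mathcal M$, and $D_m+W$ has domain $H^1$. No constant below depends on $\|W\|_\infty$. Define
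$$E_q(z)=\inf\{\|W\|_{X_q}: z\text{ is an eigenvalue of }D_m+W\}\in[0,\infty].$$

Given $z$, put $\gamma_0=z+m\beta$ and $\gamma_j=\alpha_j$ for $1\le j\le n$. A *letter* is an expression $M\gamma_\nu$ with $M\in\mathcal M$ and $|M|\le1$. A *word* is a finite, possibly empty, string of letters
$$A=M_1\gamma_{\nu_1}\cdots M_\ell\gamma_{\nu_\ell},$$
which we also regard as a matrix. Its length is $\ell(A)=\ell$, and $a(A)=\#\{j:\nu_j\ne0\}$. For $\lambda\ge0$ set
$$\varrho(z,\lambda)=\max_{1\le\ell(A)\le N^2}\big(\lambda^{a(A)}|\operatorname{tr}A|\big)^{1/\ell(A)},\qquad \varrho(z)=\varrho(z,\kappa),$$
$$\theta(z)=\max\{a(A)/\ell(A):1\le \ell(A)\le N^2,\ \operatorname{tr}A\ne0\},$$
with $\theta(z)=0$ if there is no such word.

Call $A$ *essential* if $\operatorname{tr}(AA')\ne0$ for some word $A'$. Call $(z,q)$ *admissible* if
$$h:=\sup\{a(A)-s\,\ell(A):A\text{ essential}\}<n-2+s.$$

**Theorem 1.** There is a constant $C$, depending only on $n$ and $q$, such that the following hold.

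**(a)** If $(z,q)$ is admissible and $z$ is an eigenvalue of $D_m+W$, embedded or not, then
$$\kappa^s\le C\varrho(z)\|W\|_{X_q}.\tag{3}$$

**(b)** Let $z\notin\operatorname{spec}D_m$, $\lambda\ge\kappa$ and $\varrho(z,\lambda)>0$. Then $z$ is an eigenvalue of $D_m+W$ for some $W\in C_c^\infty(\mathbb R^n;\mathcal M)$ with
$$\|W\|_{X_q}\le C\lambda^s/\varrho(z,\lambda).$$

**(c)** Admissibility implies $s\ge\theta(z)$. Conversely, $s\ge\theta(z)$ implies admissibility in each of the following cases: $n\le6$; $r\le2n-3$; $\theta(z)=0$; $q=n$.

Consequently, for $z\notin\operatorname{spec}D_m$,
$$\boxed{\ E_q(z)\asymp\frac{|z^2-m^2|^{1-\frac n{2q}}}{\varrho(z)}\ \text{ if $(z,q)$ is admissible},\qquad E_q(z)=0\ \text{ if } s<\theta(z).\ }\tag{4}$$

The first assertion of (4) combines (a) with (b) at $\lambda=\kappa$. For the second, let $\lambda\to\infty$ in (b) and use $\varrho(z,\lambda)\ge c\lambda^{\theta(z)}$.

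By (c), the two cases in (4) are exhaustive if $n\le6$ or $r\le2n-3$. Otherwise there may be non-admissible pairs with $0<\theta(z)\le s<1$, and these are not decided here.

If $\theta(z)=0$ or $q=n$, the proof of (a) does not use boundedness of $W$. It then applies to every distributional eigenfunction $u\in L^2$ with $|W|^{1/2}u\in L^2$. These two cases include all the situations of [MS] quoted above.

### 1.3 The exact condition for a Keller-type bound

Fix $m$ and $\mathcal M$. The trace of each nonempty word is a polynomial in $z$. If all these polynomials vanish, there are no eigenvalues at all (see §3.1). Otherwise put
$$p=\max\Big\{\frac{a(A)+\deg_z\operatorname{tr}A}{\ell(A)}:1\le\ell(A)\le N^2,\ \operatorname{tr}A\not\equiv0\Big\}\in[0,1].$$

**Corollary 2.** With constants now allowed to depend on $m$ and $\mathcal M$:

1. In every dimension $n\ge3$, the inequality $\kappa^s\le C\|W\|_{X_q}$ holds for all potentials and all their eigenvalues if and only if $p=0$.
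2. Suppose $n\le6$ or $r\le2n-3$. Let $\Lambda(t)$ be the supremum of $|z|$ over all eigenvalues produced by potentials with $\|W\|_{X_q}\le t$. Then $\Lambda(t)<\infty$ for all $t$ if and only if $q>n/(2-p)$. In that case $\Lambda(t)\asymp t^{1/(s-p)}$ as $t\to\infty$.

*Proof.* The definitions give $\theta(z)\le p$ and $\varrho(z)\le C(1+|z|)^p$ for all $z$. They also give $\varrho(z)\ge c|z|^p$ for large $|z|$. By (b), every large non-real $z$ is an eigenvalue for a potential of norm at most $C|z|^{s-p}$. This proves both necessity statements and the lower bound for $\Lambda$. The rest follows from (a) and (c). ∎

Section 5 gives non-rigid matrices with $p=0$, and matrices with fractional $p$. It also shows that for $n=3$ the condition $V\alpha_jV=0$ is necessary for any enclosure with $q<3$.

## 2. Algebraic preliminaries

We use two standard facts.

- A matrix $A$ which is not nilpotent has $\operatorname{tr}A^j\ne0$ for infinitely many $j$.
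- An algebra of traceless operators on a $d$-dimensional space is nilpotent: any product of $d$ of its elements vanishes.

We also use Razmyslov's form of the Nagata–Higman theorem [R]; see also [P]. In the free non-unital associative algebra over $\mathbb Q$, the monomial $Z_1\cdots Z_{N^2}$ lies in the ideal generated by all $N$-th powers.

Evaluate such a representation on $N\times N$ matrices, rewrite each $N$-th power by Cayley–Hamilton, and take the multilinear part. This gives a universal identity
$$Z_1\cdots Z_{N^2}=\sum c\,\operatorname{tr}(\Pi_1)\cdots\operatorname{tr}(\Pi_j)\,\Pi_0 .\tag{5}$$
In each term $j\ge1$, the $\Pi_i$ are monomials, only $\Pi_0$ may be empty, and each $Z_i$ occurs exactly once.

Write $e(A)=a(A)-s\ell(A)$. This quantity is additive under concatenation.

**Lemma 3.**

1. Every word with nonzero trace satisfies $a(A)\le\theta(z)\ell(A)$.
2. If $(z,q)$ is admissible, then $\theta(z)\le s$ and $n-2+s-h\ge\delta(n,q)>0$.
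3. If $\varrho'>0$ and $\varrho'\ge\varrho(z,1)$, there is an invertible matrix $S$ such that $|SM\gamma_\nu S^{-1}|\le C_N\varrho'|M|$ for all $M\in\mathcal M$ and all $\nu$.

*Proof.* (1) Apply (5) to the first $N^2$ letters of a word of length greater than $N^2$. Its trace becomes a combination of products of traces of shorter words, and each product uses every letter once. Now use induction on the length.

(2) If $\operatorname{tr}A\ne0$, then $je(A)\le h$ for infinitely many $j$. Hence $e(A)\le0$, which gives $\theta(z)\le s$.

Let $A$ be essential with $\ell(A)\ge N^2$, and apply (5) to its first $N^2$ letters. Some term must consist of nonzero traces times a shorter essential word $A''$. The words inside those traces have $e\le0$, so $e(A)\le e(A'')$. Thus $h$ is attained at a length below $N^2$. It therefore belongs to a finite set depending only on $n$ and $q$.

(3) Let $b_\ell=\sup\{|A|/\varrho'^{\,\ell}:\ell(A)=\ell\}$. By (5), $b_\ell\le C\max_{j<\ell}b_j$ for $\ell\ge N^2$, where $C=C(N)\ge1$. Hence $\sup_\ell C^{-\ell}b_\ell<\infty$. As in Rota–Strang [RS],
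$$\|x\|=\sup_A(C\varrho')^{-\ell(A)}|Ax|$$
is a norm in which every letter has norm at most $C\varrho'$. By John's theorem it is within a factor $\sqrt N$ of a Hilbert norm $|Sx|$. ∎

Part 3 is a version of Bochi's inequality for the joint spectral radius [B].

**Lemma 4.** If $r\ge1$ and $\theta(z)\le s$, then $h\le(r-1)\min(s,1-s)$.

*Proof.* Call a word *positive* if $e>0$. By Lemma 3(1), positive words span an algebra of traceless matrices. Every nonempty word maps $\mathbb C^N$ into $\mathcal R=\sum_M\operatorname{Ran}M$, so its trace can be computed on $\mathcal R$. Hence a product of $r$ positive words vanishes on $\mathcal R$. Let $A$ be a nonempty essential word.

Suppose $e(A)>(r-1)(1-s)$. Remove the shortest positive initial segment, and repeat this $r-1$ times in all. Each segment has $e\le1-s$, so the remainder is always positive. Thus $A$ is a product of $r$ positive words and vanishes on $\mathcal R$. This is impossible for an essential word.

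Suppose $e(A)>(r-1)s$. Take a composition series of $\mathcal R$ under the letters. Since $A$ is essential, it acts nontrivially on some irreducible factor $Y$. For $t>0$ put
$$F_t=\operatorname{span}\{A'Y:e(A')\ge t\}.$$
These spaces decrease with $t$, and $F_t\ne Y$ by nilpotency. Every letter maps $F_{t+s}$ into $F_t$. So $F_{t+s}=F_t$ forces $F_t=0$. With $t=e(A)-(r-1)s$ we obtain
$$Y\supsetneq F_t\supsetneq F_{t+s}\supsetneq\dots\supsetneq F_{t+(r-1)s}\neq0.$$
This contradicts $\dim Y\le r$. ∎

**Proof of Theorem 1(c).** The first assertion is part of Lemma 3(2). Assume $\theta(z)\le s$.

If $\theta(z)=0$, essential words have $a=0$, so $h=0$. If $q=n$, then $s=1$ and again $h=0$. If $r\le2n-3$, Lemma 4 gives
$$h\le(2n-4)\min(s,1-s)\le s+\tfrac{2n-5}2<n-2+s.$$

Finally let $n\le6$ and $s<1$. Then $\theta(z)<1$, so the matrices $M\alpha_j$ generate a nilpotent algebra. Their ranges cannot span $\mathbb C^N$. Hence $r\le N-1\le2n-3$. ∎

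## 3. Proof of Theorem 1(a)

The substitution
$$(m,z,W)\mapsto\big(m/\lambda,\ z/\lambda,\ \lambda^{-1}W(\cdot/\lambda)\big)\tag{6}$$
preserves the eigenvalue equation, admissibility and (3). So if $\kappa>0$ we may assume $\kappa=1$. If $\kappa=0$ and $s>0$, there is nothing to prove. If $\kappa=s=0$, then $\theta(z)=0$ and no scaling is needed. In all remaining cases $\varrho(z)=\varrho(z,1)$.

Fix $\varrho'>\varrho(z)$, and let $S$ be given by Lemma 3(3). Put $w=C_N\varrho'|W|$. If $q>\frac{n+1}2$, replace $w$ by its least radial majorant. It suffices to prove
$$\|w\|_{X_q}\ge c(n,q)>0,\tag{7}$$
and then let $\varrho'\downarrow\varrho(z)$.

### 3.1 Removing the inessential words

Write $P_0=1$, $P_j=-i\partial_j$, $\zeta=z^2-m^2$, and $R_\varepsilon=(-\Delta-\zeta-i\varepsilon)^{-1}$ for small $\varepsilon>0$. Then
$$D_m+z=\sum_\nu\gamma_\nu P_\nu,\qquad (D_m+z)(D_m-z)=-\Delta-\zeta.$$
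Let $u$ be an eigenfunction and put $g=Wu=-(D_m-z)u\in H^{-1}$. Since $D_m$ has no eigenvalues, $g\neq0$. As in [FS, Proposition 3.1], dominated convergence in Fourier space gives
$$-\sum_\nu\gamma_\nu P_\nu R_\varepsilon g=R_\varepsilon(-\Delta-\zeta)u\to u\quad\text{in }L^2 .$$
We pass to a sequence $\varepsilon\to0$ along which the convergence also holds almost everywhere.

Let $J$ be the span of the inessential words. They are traceless. By cyclicity of the trace, any word containing an inessential subword is inessential. So $J$ is a nilpotent algebra, stable under multiplication by letters.

The spaces $Y_j=J^j\mathbb C^N$, with $Y_0=\mathbb C^N$, are therefore invariant under the letters and decrease to $0$. Choose the largest $j$ such that $g(x)\in Y_j$ almost everywhere. Give $Y_j/Y_{j+1}$ the quotient Hilbert norm induced by $|S\cdot|$. Let $f\ne0$ be the image of $g$ in this quotient, and let $B_\nu(x)$ be the map induced by $W(x)\gamma_\nu$. Since $P_\nu R_\varepsilon$ is a scalar operator,
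$$f=-\lim_{\varepsilon\to0}\sum_\nu B_\nu P_\nu R_\varepsilon f\ \text{ a.e.},\qquad |B_\nu|\le w,\qquad w^{-1/2}f\in L^2.\tag{8}$$
Here and below $0/0=0$. Moreover:

> **(∗)** The product $B_{\nu_1}(x_1)\cdots B_{\nu_k}(x_k)$ vanishes unless $(\nu_1,\dots,\nu_k)$ is the index sequence of an essential word.

In particular, if all nonempty words are traceless, then all $B_\nu$ vanish and $z$ cannot be an eigenvalue. This observation needs no assumption on $\kappa$.

**The case $\theta(z)=0$.** By (∗), $B_\nu=0$ for $\nu\ne0$. Then (8), Fatou's lemma and (1) give
$$\|w^{-1/2}f\|_2\le C\|w\|_{X_q}\|w^{-1/2}f\|_2,$$
which proves (7). From now on $|\zeta|=1$.

### 3.2 Low and high frequencies

Choose $\chi\in C_c^\infty(\mathbb R^n)$ with $\chi=1$ on $\{|\xi|\le2\}$. Split $P_\nu R_\varepsilon=L_\nu^\varepsilon+T_\nu^\varepsilon$, where
$$L_\nu^\varepsilon=P_\nu\chi(-i\nabla)\,R_\varepsilon\,\chi(-i\nabla).$$
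As $\varepsilon\to0$, $T_\nu^\varepsilon$ converges in operator norm on $L^2$ to an operator $T_\nu$.

Put $\psi(x)=(1+|x|)^{-n-1}$, $d_0=2$, and $d_\nu=1$ for $\nu\neq0$. The symbols of $T_\nu^\varepsilon$ and $T_\nu$ are uniformly of order $-d_\nu$. Their kernels are therefore bounded by
$$C|x|^{d_\nu-n}\psi(x).\tag{9}$$
Let $[G]_t(x)$ denote the $L^t$ norm of $G$ on the ball $B(x,1)$ with normalized measure. It is nondecreasing in $t$.

**Lemma 5.** Let $0\le w_1\in X_q$, radial if $q>\frac{n+1}2$. Suppose $0\le b\in L^2$ and $\psi*|f|\le C\psi*(w_1^{1/2}b)$. Then
$$\|w_1^{1/2}[L_\nu^\varepsilon f]_\infty\|_2\le C\|w_1\|_{X_q}\|b\|_2.$$

*Proof.* Put $w_2=\psi*w_1$. This function is radial when $w_1$ is, so $\|w_2\|_{X_q}\le C\|w_1\|_{X_q}$. Let $f_1=\chi(-i\nabla)f$. By Cauchy–Schwarz,
$$|f_1|\le C\psi*|f|\le Cw_2^{1/2}(\psi*b^2)^{1/2},$$
and hence $\|w_2^{-1/2}f_1\|_2\le C\|b\|_2$. Also $[L_\nu^\varepsilon f]_\infty\le C\psi*|R_\varepsilon f_1|$. By Cauchy–Schwarz and Fubini,
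$$\int w_1[L^\varepsilon_\nu f]_\infty^2\le C\int w_2|R_\varepsilon f_1|^2.$$
Now apply (1) with the weight $w_2$. ∎

**The case $q=n$.** By (9) and the Hardy–Littlewood–Sobolev inequality,
$$\|w^{1/2}T_\nu^\varepsilon w^{1/2}\|\le C\|w\|_n\le C\|w\|_{X_n}.$$
Lemma 5, with $w_1=w$ and $b=w^{-1/2}|f|$, controls the low frequencies. So (7) follows from (8) and Fatou's lemma as before.

### 3.3 The case $q<n$

Here a single factor $w^{1/2}T_jw^{1/2}$ with $j\ne0$ is not controlled by $\|w\|_q$. We estimate whole products instead, changing the Lebesgue exponent at each factor.

Put $\mathcal T=\sum_\nu B_\nu T_\nu$ and $\tilde w=[w]_q$. The function $\tilde w$ is radial when $w$ is, and
$$\|\tilde w\|_\infty+\|\tilde w\|_{X_q}\le C\|w\|_{X_q}.$$
Define $\mathcal P\phi=\tilde w\,(\psi*\phi)$.

**Lemma 6.** For every $k\ge0$ we have $[\mathcal T^kG]_1\le(C\mathcal P)^k[G]_q$, where $C=C(n,q)$.

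*Proof.* Let $\eta=(n-2+s-h)/(2n)$. It is bounded below by Lemma 3(2). If $t,t'\in[\eta,1-\eta]$ and $t-t'\le d_\nu/n$, then
$$[T_\nu G]_{1/t'}\le C\,\psi*[G]_{1/t},\tag{10}$$
uniformly in $t,t'$. To see this, write $G=|B(0,1)|^{-1}\int 1_{B(y,1)}G\,dy$ and estimate each piece on $B(x,1)$ using (9). For $|x-y|\le3$ use the local Hardy–Littlewood–Sobolev and Hölder inequalities. For $|x-y|>3$ use the decay of the kernel.

Expand $\mathcal T^k$ into $(n+1)^k$ terms $B_{\nu_k}T_{\nu_k}\cdots B_{\nu_1}T_{\nu_1}$. By (∗), only index sequences of essential words contribute. For such a sequence define
$$t_0=\frac1q+\eta,\qquad t_j=\frac1q+\max\Big(\eta,\ t_{j-1}-\frac{d_{\nu_j}}n\Big).$$
The number $n/q-d_\nu$ equals $1-s$ for $\nu\ne0$ and $-s$ for $\nu=0$. This is exactly the value of $e$ on the corresponding letter. Hence $n(t_j-t_0)$ is the maximum of $e$ over the possibly empty subwords with indices $\nu_j,\nu_{j-1},\dots,\nu_i$. Subwords of essential words are essential, so
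$$t_0\le t_j\le\frac1q+\eta+\frac hn=1-\eta .$$
Hölder's inequality and (10), with $t=t_{j-1}$ and $t'=t_j-1/q$, now give
$$[B_{\nu_j}T_{\nu_j}G]_{1/t_j}\le C\mathcal P[G]_{1/t_{j-1}}.$$
Iterate, use $1\le1/t_j\le q$, and sum over the terms. ∎

Since $W$ is bounded, so is $u$. Indeed, $u=(D_m-i)^{-1}(z-i-W)u$, and the kernel of $(D_m-i)^{-1}$ lies in $L^t$ for $1\le t<\frac n{n-1}$. Finitely many applications of Young's inequality give $u\in L^\infty$. Thus $f\in L^2\cap L^\infty$.

Suppose that $\|w\|_{X_q}$ is smaller than a sufficiently small $c(n,q)$. Put $F=f+\mathcal Tf$. By (8), along a subsequence,
$$F=-\lim_{\varepsilon\to0}\sum_\nu B_\nu L_\nu^\varepsilon f\quad\text{a.e.}$$
Fatou's lemma gives $[F]_q\le\tilde wU$, where $U=\liminf_\varepsilon\sum_\nu[L^\varepsilon_\nu f]_\infty$. For every $K$,
$$f=\sum_{k<K}(-\mathcal T)^kF+(-\mathcal T)^Kf.$$
By Lemma 6, $\|[\mathcal T^Kf]_1\|_\infty\le(C\|w\|_{X_q})^K\|f\|_\infty\to0$. Therefore
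$$[f]_1\le\sum_{k\ge0}(C\mathcal P)^k(\tilde wU).\tag{11}$$

Let $b=\tilde w^{-1/2}[f]_1$. By Cauchy–Schwarz, $b\le[w^{-1/2}f]_2$, so $0<\|b\|_2<\infty$. The operator $\phi\mapsto C\tilde w^{1/2}\psi*(\tilde w^{1/2}\phi)$ has norm at most $1/2$ on $L^2$. So (11) gives $\|b\|_2\le2\|\tilde w^{1/2}U\|_2$.

Finally, $\psi*|f|\le C\psi*[f]_1$. Lemma 5 with $w_1=\tilde w$, together with Fatou's lemma, yields
$$\|b\|_2\le C\|w\|_{X_q}\|b\|_2 .$$
This is a contradiction, which proves (7) and Theorem 1(a). ∎

## 4. Proof of Theorem 1(b)

For $\operatorname{Im}k\ge0$ and $|k|\le1$, let $\Phi_k$ be the outgoing fundamental solution of $-\Delta-k^2$. For $k=0$ it is the Newtonian kernel. The Hankel function formula for $\Phi_k$ gives the following standard facts.

First, $P_\nu\Phi_k(y)$ is continuous in $k$ for $y\ne0$. It is $O(|y|^{1-n})$ on bounded sets, uniformly in $k$.

Second, $\Phi_k(y)=\varphi(y\cdot y)$, where
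$$\varphi(\tau)=\tau^{1-n/2}\varphi_1(\tau)+\begin{cases}\varphi_2(\tau),&n\text{ odd},\\ \varphi_2(\tau)\log\tau,&n\text{ even},\end{cases}$$
with $\varphi_1,\varphi_2$ entire and $\varphi_1(0)\neq0$. So $\varphi$ continues analytically along every path in $\mathbb C\setminus\{0\}$. On every branch, as $\tau\downarrow0$,
$$|\varphi'(\tau)|\asymp\tau^{-n/2},\qquad \frac{\varphi(\tau)}{\varphi'(\tau)}\sim\frac{2\tau}{2-n}.\tag{12}$$

Let $Q=(Q_{i\nu})$, with $1\le i\le N^2$ and $0\le\nu\le n$, be a family of $N\times N$ matrices. For functions $v_i\in C_c^\infty$ supported in a ball $\mathcal B$, define a compact operator on $L^2(\mathcal B;\mathbb C^N)$ by
$$K(v,Q,k)g=\sum_{i,\nu}v_i\,Q_{i\nu}\,(P_\nu\Phi_k)*g.$$
By the first fact and Young's inequality, it is norm continuous in $(Q,k)$.

**Proposition 7.** If some nonempty product of the $Q_{i\nu}$ has nonzero trace, then $K(v,Q,k)$ has a nonzero eigenvalue for some $v$.

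The trace of a power of $K$ is a sum over cycles. We isolate one cycle by letting its sides become null vectors in $\mathbb C^n$. A similar light-like polygon limit is used for correlation functions in [AEKMS].

*Proof.* Suppose that no $K(v,Q,k)$ has a nonzero eigenvalue.

**Step 1: symmetrized traces.** For sequences $\mathbf i,\boldsymbol\nu$ of length $L$, where $\boldsymbol\nu$ has $a$ nonzero entries, put
$$c(\mathbf i,\boldsymbol\nu)=\operatorname{tr}(Q_{i_1\nu_1}Q_{i_2\nu_2}\cdots Q_{i_L\nu_L})+(-1)^a\operatorname{tr}(Q_{i_1\nu_L}Q_{i_L\nu_{L-1}}\cdots Q_{i_2\nu_1}).$$
Take a product $A$ with nonzero trace and repeat its index sequence $j$ times. The resulting value of $c$ is $\operatorname{tr}\big((A\oplus\tilde A)^j\big)$ for a fixed matrix $\tilde A$. This is nonzero for infinitely many $j$.

We can therefore fix $L\ge2n+2$ for which $c$ does not vanish identically. Let $b$ be the least number of zeros in $\boldsymbol\nu$ among all pairs of length $L$ with $c(\mathbf i,\boldsymbol\nu)\ne0$. Fix a sequence $\mathbf i$ for which this minimum is attained.

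**Step 2: an identity for the kernels.** A product of $n+1$ operators with kernels $O(|x-y|^{1-n})$ on $\mathcal B$ has a bounded kernel. So a product of $L$ such operators is trace class. By Lidskii's theorem, $\operatorname{tr}K(v,Q,k)^L=0$ for every $v$.

Choose $\phi_1,\dots,\phi_L\in C_c^\infty$ with disjoint supports, and take $v_i=\sum_{j:\,i_j=i}t_j\phi_j$. The coefficient of $t_1\cdots t_L$ in the trace must vanish. Because the supports are disjoint, this coefficient is the integral of a smooth kernel against $\prod_j\phi_j(x_j)$. Letting the $\phi_j$ concentrate at distinct points $x_j$, we obtain
$$\sum_{\pi\in S_L}\operatorname{tr}\prod_{j=1}^L\Big(\sum_\nu Q_{i_{\pi(j)}\nu}\,(P_\nu\Phi_k)(x_{\pi(j)}-x_{\pi(j+1)})\Big)=0,$$
with indices taken modulo $L$.

Now group the permutations that give the same unoriented cycle through $1,\dots,L$. Since $\Phi_k$ is even and its gradient is odd, we get
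$$\sum_{\pi}\sum_{\boldsymbol\nu}c(\mathbf i\circ\pi,\boldsymbol\nu)\prod_{j=1}^L(P_{\nu_j}\Phi_k)(x_{\pi(j)}-x_{\pi(j+1)})=0.\tag{13}$$
Here there is one representative $\pi$ for each cycle, and the identity is one of them.

For $\nu\neq0$ we have $P_\nu\Phi_k(y)=-2iy_\nu\varphi'(y\cdot y)$. Extend the dot product bilinearly to $\mathbb C^n$. The set
$$\Omega=\{x\in(\mathbb C^n)^L:(x_i-x_j)\cdot(x_i-x_j)\ne0\text{ for }i\ne j\}$$
is the complement of a complex hypersurface, so it is connected. Identity (13) persists under analytic continuation along every path in $\Omega$, with one branch of $\varphi$ for each unordered pair $\{i,j\}$.

**Step 3: null polygons.** Let $\mathcal N=\{\omega\in\mathbb C^n:\omega\cdot\omega=0\}$. Since $n\ge3$, this cone is irreducible and spans $\mathbb C^n$. So its intersection with any hyperplane is nowhere dense in it. Hence the tuples $(\omega_1,\dots,\omega_L)$ with the following two properties are dense in $\mathcal N^L$:

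- any $n$ of the $\omega_j$ are linearly independent;
- $\omega_j\cdot\omega_{j+1}\ne0$ for all $j$.

Fix such a tuple, and consider the linear space $Z=\{t\in\mathbb C^L:\sum_jt_j\omega_j=0\}$. If $I$ is a cyclic interval with $|I|\le L/2$, the vectors $\omega_j$ with $j\notin I$ span $\mathbb C^n$. So the coordinates $(t_j)_{j\in I}$ can be prescribed freely on $Z$.

It follows that no $t_j$ vanishes identically on $Z$. Neither does the dot square of $\sum_{j\in I}t_j\omega_j$ when $2\le|I|\le L/2$. Choose $t\in Z$ at which all these polynomials are nonzero.

We obtain points $x_j^0$ with $x_j^0-x_{j+1}^0=y_j^0:=t_j\omega_j$. They form a closed polygon whose sides are nonzero null vectors and none of whose diagonals is null.

Write $y_j=x_j-x_{j+1}$. The differentials of the $L$ functions $y_j\cdot y_j$ are linearly independent at $x^0$. Indeed, a relation with coefficients $c_j$ gives $c_jy_j^0=c_{j-1}y^0_{j-1}$, and consecutive sides are linearly independent. So for any $\delta_1,\dots,\delta_L>0$ the implicit function theorem provides a curve $x(\varepsilon)\to x^0$ on which
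$$y_j\cdot y_j=\varepsilon\delta_j\qquad(1\le j\le L).$$
For small $\varepsilon>0$ this curve lies in $\Omega$.

**Step 4: the leading singularity.** Continue (13) to this curve, and divide it by $\varepsilon^b\prod_j\varphi'(\varepsilon\delta_j)$.

A cycle other than the polygon itself omits $l\ge1$ sides and uses $l$ diagonals. The factors belonging to diagonals stay bounded. If the coefficient $c$ is nonzero, at least $b$ edges have label $0$, so at least $b-l$ of the sides used have label $0$. By (12), such a term is
$$O\big(\varepsilon^{-b}\,\varepsilon^{ln/2}\,\varepsilon^{b-l}\big)=O\big(\varepsilon^{l(n/2-1)}\big)\to0 .$$
Terms of the polygon itself with more than $b$ zero labels also tend to $0$. In the limit, after removing a nonzero constant, we find
$$\sum_{\boldsymbol\nu\text{ with exactly }b\text{ zeros}}c(\mathbf i,\boldsymbol\nu)\prod_{j:\,\nu_j=0}\delta_j\prod_{j:\,\nu_j\ne0}t_j(\omega_j)_{\nu_j}=0.$$

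The $\delta_j>0$ are arbitrary and all $t_j\ne0$. So for each set $I$ of $b$ indices,
$$\sum_{\boldsymbol\nu:\ \{j:\,\nu_j=0\}=I}c(\mathbf i,\boldsymbol\nu)\prod_{j\notin I}(\omega_j)_{\nu_j}=0.$$
By density this holds on all of $\mathcal N^L$. The expression is multilinear in $(\omega_j)_{j\notin I}$, and $\mathcal N$ spans $\mathbb C^n$, so all its coefficients vanish. This contradicts the choice of $\mathbf i$ and $b$. ∎

**Uniformity.** Consider the pairs $(Q,k)$ such that

- $|Q_{i\nu}|\le C_N$ for all $i,\nu$;
- some product of between $1$ and $N^2$ of the $Q_{i\nu}$ has trace of modulus $1$;
- $|k|\le1$ and $\operatorname{Im}k\ge0$.

They form a compact set. A nonzero eigenvalue of a compact operator persists under small norm perturbations. So Proposition 7 and a finite covering give a finite list of choices of $v$, and a constant $c>0$, both depending only on $n$, with the following property. For each such $(Q,k)$, one of the operators $K(v,Q,k)$ has an eigenvalue $\mu$ with $|\mu|\ge c$.

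**Construction of the potential.** By the scaling (6) we may assume $\lambda=1$. Write $z^2-m^2=k^2$ with $\operatorname{Im}k>0$. Then $|k|=\kappa\le1$.

Let $M_1\gamma_{\nu_1}\cdots M_\ell\gamma_{\nu_\ell}$ attain the maximum $\varrho=\varrho(z,1)$, and put $M_i=0$ for $i>\ell$. Take $S$ from Lemma 3(3) with $\varrho'=\varrho$, and set
$$Q_{i\nu}=\varrho^{-1}SM_i\gamma_\nu S^{-1}.$$
Then $(Q,k)$ belongs to the compact set above. With the corresponding $v$ and $\mu$, and with $U=\sum_iv_iM_i$,
$$K(v,Q,k)=\varrho^{-1}SU(D_m-z)^{-1}S^{-1}.$$
Let $g$ be an eigenfunction for $\mu$, extended by zero. Then $u=(D_m-z)^{-1}S^{-1}g$ is a nonzero element of $H^1$, and $Uu=\mu\varrho(D_m-z)u$.

Thus $z$ is an eigenvalue of $D_m+W$ for
$$W=-U/(\mu\varrho)\in C_c^\infty(\mathbb R^n;\mathcal M),\qquad \|W\|_{X_q}\le C/\varrho.$$
Undoing the scaling gives Theorem 1(b). ∎

## 5. Examples

Throughout this section $\mathcal M=\mathbb CV$ with $V\neq0$.

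### 5.1 Rigid matrices

Suppose $V\alpha_jV=0$ for all $j$, and $|V|=1$. Then every word containing some $\alpha_j$ is traceless, so $\theta(z)=0$. By Newton's identities, $\varrho(z)$ is comparable to the spectral radius of $V(z+m\beta)$. Hence, for all $q\in[n/2,n]$ and $z\notin\operatorname{spec}D_m$,
$$E_q(z)\asymp\frac{\kappa^s}{\operatorname{spr}\big(V(z+m\beta)\big)}.$$
If also $V^2=0$, the denominator equals $m\operatorname{spr}(V\beta)$. So Theorem 1 recovers (2), and shows that it is sharp at every such $z$ unless the denominator vanishes.

For arbitrary $\mathcal M$ we have $\varrho(z)\le C(|z|+m)$. This recovers the general estimate of [MS] at $q=n$.

### 5.2 Rigidity is necessary in dimension three

**Claim.** *Let $n=3$, and suppose $V\alpha_jV\ne0$ for some $j$. Then $E_q(z)=0$ for every $q\in[3/2,3)$ and every $z\notin\operatorname{spec}D_m$.*

*Proof.* By (4) it suffices to show $\theta(z)=1$. Otherwise the matrices $V\alpha_j$ generate a nilpotent algebra. Then some nonzero $\xi\in\operatorname{Ran}V$ satisfies $\alpha_j\xi\in\ker V$ for all $j$. If $V$ has rank one, this already contradicts the hypothesis.

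If the rank is at least two, then $\dim\ker V\le2$, so the three vectors $\alpha_j\xi$ are linearly dependent. Write $\alpha_j=\sigma_1\otimes\sigma_j$ with the Pauli matrices. The dependence forces $\xi=\xi_1\otimes\xi_2$, and hence $\ker V=\sigma_1\xi_1\otimes\mathbb C^2$.

The same argument for $V^*$ shows that $\operatorname{Ran}V=(\ker V^*)^\perp$ also has the form $\xi_1'\otimes\mathbb C^2$. It contains $\xi$, so it equals $\xi_1\otimes\mathbb C^2$. Thus $V\alpha_jV=0$ for all $j$, a contradiction. ∎

### 5.3 Non-rigid matrices

Let $n\ge5$ be odd and $m>0$. Take anticommuting Hermitian involutions $\Gamma_1,\dots,\Gamma_n$ on $\mathbb C^{N/2}$, and set
$$\alpha_j=\begin{pmatrix}-\Gamma_j&0\\0&\Gamma_j\end{pmatrix},\qquad\beta=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad V=\begin{pmatrix}0&Y\\0&X\end{pmatrix}.$$
Here $X$ and $Y$ act on the $N/4$-dimensional space $\ker(\Gamma_n-I)$ and vanish on its orthogonal complement.

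For $j<n$, $\Gamma_j$ maps this space into its complement. So traces of words are computed by the substitutions
$$V\gamma_0\mapsto zX+mY,\qquad V\alpha_n\mapsto X,\qquad V\alpha_j\mapsto0\quad(j<n).$$
If $YX\ne0$, then $V\alpha_nV\neq0$, so $V$ satisfies none of the rigidity assumptions of [MS]. This holds in both examples below, where $E_{ij}$ denotes a matrix unit.

**The original inequality without rigidity.** Take $X=E_{12}$ and $Y=E_{11}$. The matrices are upper triangular, so $p=0$ and $\varrho(z)\asymp m$. Thus (2) holds for all $q\in[n/2,n]$, and it is sharp.

**Fractional exponents.** For $2\le r\le N/4$ take $X=E_{1r}$ and $Y=\sum_{j<r}E_{j+1,j}$. A product of $X$'s and $Y$'s has nonzero trace exactly when it runs around the $r$-cycle a whole number of times. Therefore
$$p=\theta(z)=\frac1r,\qquad\varrho(z)\asymp m^{1-1/r}(m+|z|)^{1/r}.$$
In an essential word, the positions of any two $\alpha$'s differ by a multiple of $r$. So $h\le1$ when $s\ge1/r$, and these exponents are admissible. Theorem 1 gives the sharp bound
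$$|z^2-m^2|^{1-\frac n{2q}}\le Cm^{1-1/r}(m+|z|)^{1/r}\|v\|_{X_q},\qquad \frac{nr}{2r-1}\le q\le n.$$
For smaller $q$, it gives $E_q=0$ off $\operatorname{spec}D_m$.

For instance, take $n=9$, $r=8$ and $q=5$. The supremum of $|z|$ over the eigenvalues produced by $\|v\|_{L^5}\le t$ is then comparable to $t^{40/3}$ as $t\to\infty$. No smallness or symmetry is assumed on $v$.
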